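\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\epf}{\quad$\blacksquare$\vspace{2mm}}

\begin{document}

\begin{center}\LARGE\bf
Number Rigidity and Deletion Tolerance\\[2mm] for Independent Points on the Line
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we determine when the unlabeled configuration formed by independent real random variables $X_i$ is number rigid, assuming that their densities are positive, continuous, and ordered by likelihood ratio. This includes every locally finite perturbation of a deterministic sequence by i.i.d.\ noise with a positive log-concave density. To each end of the line we attach an explicit series, built from the function $v(x)=\sum_i\PP(X_i\le x)\PP(X_i>x)$. If both series diverge, the configuration is number rigid. Otherwise, deleting finitely many points leads to an equivalent law. In particular, the variance criterion of Ghosh and Peres is necessary for rigidity in this class. As an application, we close the gap left by Djellouli and Gaudreau Lamarre for the projected perturbed lattice $\{\|z\|^\alpha+g_z\}_{z\in\Z^d}$. For the $\ell^1$ and $\ell^\infty$ norms, it is rigid exactly when $\alpha\ge d/2$ or $\alpha>1$. For the Euclidean norm, it is rigid exactly when $\alpha\ge d/2$ or $\alpha>2$. For any norm and a generic lattice of dimension $d\ge3$, the threshold is $d/2$. Finally, we exhibit Gaussian perturbations on the line with an explicit critical variance, at which either behavior may occur.
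\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary 60G55; Secondary 60G30, 60E15

\tableofcontents

\section{Introduction}

In \cite{HS,GP}, deletion tolerance and number rigidity were introduced as two opposite ways in which a point process may react to a local change; see also \cite{GK,PS,GGL} for further results.

Let us recall that a point process $\Pi$ is number rigid if the number of its points in any bounded set is determined by the configuration outside this set. We shall consider processes $\Pi=\sum_i\delta_{X_i}$ with independent points $X_i$. Such a process is called deletion tolerant if omitting finitely many of the $X_i$ leads to an equivalent law.

Two general tests are available. By \cite{GP}, $\Pi$ is rigid if there are linear statistics of arbitrarily small variance whose test functions equal one on a prescribed bounded set. In the other direction, $\Pi$ is tolerant if Kakutani's theorem \cite{Ka} shows that the sequences $(X_1,X_2,\dots)$ and $(X_2,X_3,\dots)$ have equivalent laws, see \cite{GK}. In general, these tests do not decide the question. Peres and Sly \cite{PS} proved, by other means, that the Gaussian perturbation of $\Z^d$, $d\ge3$, is rigid for small variance and tolerant for large variance.

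On the line, particular families have been classified, such as stable perturbations of $\Z$ \cite{HS,PS} and Gaussian perturbations of $\Z$ with polynomially growing variance \cite{GK}. Motivated by the spectra of random Schr\"odinger operators \cite{GGL}, Djellouli and Gaudreau Lamarre asked which features of a perturbed sequence $\{x_i+g_i\}$ govern its rigidity \cite[Problem~1.15]{DGL}. Their main example is the projected perturbed lattice
\begin{equation}\label{ppl}
\{\|z\|^\alpha+g_z\}_{z\in\Z^d},\qquad \alpha>0.
\end{equation}
For i.i.d.\ Gaussian $g_z$ and the $\ell^1$ or $\ell^\infty$ norm, they proved tolerance for $\alpha<1/2$, and rigidity for $\alpha>d/2$ and for $\alpha>1$. They also indicated how to treat $\alpha=d/2$. The range $1/2\le\alpha\le1$, $\alpha<d/2$, remained open, and they showed that Kakutani's test fails there \cite[Theorem~1.10, Proposition~1.14, Corollary~2.5]{DGL}.

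The present paper gives a necessary and sufficient condition for rigidity whenever the laws of the $X_i$ are ordered by likelihood ratio. Let us state it for $X_i=x_i+g_i$, where the $x_i$ are real numbers and the $g_i$ are i.i.d.\ with a positive log-concave density. We only assume that $\Pi$ is locally finite. Set
$$v(x):=\sum_i\PP(X_i\le x)\,\PP(X_i>x),\qquad u_n:=\min_{n\le x\le n+1}v(x).$$
Then $\Pi$ is number rigid if and only if
\begin{equation}\label{crit}
\sum_{n\ge0}\frac1{u_n}=\infty\qquad\text{and}\qquad\sum_{n<0}\frac1{u_n}=\infty,
\end{equation}
and otherwise it is deletion tolerant. Condition \eqref{crit} says that the electrical network on $\Z$ with conductances $u_n$ is recurrent.

In the first part of the paper, we collect the necessary tools, define the two series for a general ordered family, and show that their divergence implies rigidity. Here we average weakly correlated statistics, as in \cite{HS}. These statistics count the points to the left of cuts placed at the minima of $v$.

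The second part contains the central result, namely that the convergence of one series implies tolerance. We pass a missing point from cell to cell towards infinity, the $n$-th step costing $O(1/u_n)$ in squared Hellinger distance. The idea of hiding a missing point in binomial fluctuations along a chain of regions is due to Peres and Sly \cite[Section~3]{PS}, who used it for heavy-tailed perturbations of a lattice. For a general sequence, the difficulty is that $v(x)$ may come entirely from the far tails of many different laws, and these tails need not share a common component of comparable total mass. We overcome this by ordering the tails according to their hazard rates.

In the third part, we classify the processes \eqref{ppl} for several norms and for generic lattices. In particular, the whole range left open in \cite{DGL} is tolerant. We also show that a phase transition in the variance occurs already on the line.

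We should mention that \cite{DGL} also treats dependent noise. Our proofs use independence throughout, and we make no claim about dependent noise or about Schr\"odinger spectra.

\section{Point processes with independent points}\label{sec2}

In this section, we fix the notation and recall a zero--one law.

Let $\Gamma$ be the space of $\Z_+$-valued Radon measures on $\R$ with its usual $\sigma$-algebra, and write $\la\varphi,\gamma\ra:=\int\varphi\,d\gamma$. Let $X_i$, $i\in\N$, be independent real random variables whose laws $\mu_i$ have strictly positive densities. We always suppose that
\begin{equation}\label{locfin}
\sum_{i=1}^\infty\mu_i(K)<\infty\qquad\text{for each compact }K\subset\R.
\end{equation}
By the Borel--Cantelli lemma, this means that $\Pi:=\sum_i\delta_{X_i}$ belongs to $\Gamma$ a.s. For a finite set $S\subset\N$, we put $\Pi_S:=\sum_{i\notin S}\delta_{X_i}$. We say that $\Pi$
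\begin{itemize}
\item is {\it number rigid\/} if, for each bounded Borel set $B$, $\Pi(B)$ coincides a.s.\ with a measurable function of the restriction of $\Pi$ to $\R\setminus B$;
\item is {\it deletion tolerant\/} if the laws of all the $\Pi_S$ are mutually equivalent;
\item satisfies the {\it variance criterion\/} if, for each bounded $B$ and each $\eps>0$, there is a bounded measurable function $\varphi$ with compact support such that $\varphi=1$ on $B$ and $\Var\la\varphi,\Pi\ra<\eps$.
\end{itemize}

The next proposition is essentially known, cf.\ \cite{GP,HS,PS}.

\begin{prop}\label{basic}
{\rm(a)} If $\Pi$ satisfies the variance criterion, then it is number rigid, and the laws of $\Pi_S$ and $\Pi_{S'}$ are mutually singular whenever $|S|\ne|S'|$.

{\rm(b)} Let $\Pi$ be deletion tolerant. Then adding to $\Pi$ finitely many independent points with densities gives a law which is absolutely continuous with respect to that of $\Pi$. If $B$ is bounded and of positive Lebesgue measure, then the conditional law of $\Pi(B)$ given the configuration outside $B$ a.s.\ charges every $k\in\Z_+$. In particular, $\Pi$ is not number rigid.
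\end{prop}

\pf (a) Choose $\varphi_k$ equal to one on $[-k,k]$ with $\Var\la\varphi_k,\Pi\ra<2^{-k}$. Then $\la\varphi_k,\Pi_S\ra-\E\la\varphi_k,\Pi\ra\to-|S|$ a.s., which gives the singularity. Taking $S=\varnothing$, we see that $\Pi(B)$ is the a.s.\ limit of $\E\la\varphi_k,\Pi\ra-\la\varphi_k{\bf1}_{\R\setminus B},\Pi\ra$.

(b) Let $Y$ have a density and be independent of the $X_i$. The law of $\Pi+\delta_Y$ is equivalent to that of $\Pi_{\{1\}}+\delta_Y$, which is absolutely continuous with respect to the law of $\Pi_{\{1\}}+\delta_{X_1}=\Pi$. Iteration gives the first claim.

The restriction of $\Pi$ to $\R\setminus B$ equals one of the countably many $\Pi_S$. Hence its law is absolutely continuous with respect to that of $\Pi$, and this remains true after $k$ independent uniform points of $B$ are added. So, if an event $A$ depends only on the configuration outside $B$ and $\PP(A\cap\{\Pi(B)=k\})=0$, then $\PP(A)=0$.\epf

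\begin{lem}\label{dich}
Let $\Pi$ and $\Pi'$ be two point processes of the above type. Then their laws are either equivalent or mutually singular.
\end{lem}

\pf This is a variant of \cite[Proposition~1.5]{PS}, which concerns a perturbed lattice with and without one point. We give the argument in the Appendix.\epf

\section{Hellinger distance on the configuration space}

For probability measures $P,Q$ with densities $p,q$ relative to a common measure, let $h(P,Q):=\|\sqrt p-\sqrt q\|_{L^2}$. We shall use the following standard facts. The function $h$ is a metric, $h^2\le2$, and $h^2(P,Q)=2$ exactly when $P\perp Q$. The distance does not increase when the same Markov kernel is applied to $P$ and $Q$. Its square is jointly convex. Finally, for countable products,
\begin{equation}\label{prod}
h^2\Big(\bigotimes_nP_n,\bigotimes_nQ_n\Big)\le\sum_nh^2(P_n,Q_n),
\end{equation}
because $1-h^2/2$ is multiplicative \cite{Ka}.

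For a probability measure $\xi$ on $\R$, let $[\xi]$ denote the law of $\delta_Y$, where $Y$ has law $\xi$. For laws $P,Q$ on $\Gamma$, let $P*Q$ denote the law of the sum of two independent configurations with these laws. The following lemma shows how the law of one additional point can be changed at a small cost.

\begin{lem}\label{star}
Let $m\ge0$, let $\xi,\xi',\beta_1,\dots,\beta_m$ be probability measures on $\R$, and put
$$P:=\big[\tfrac12(\xi+\beta_1)\big]*\dots*\big[\tfrac12(\xi+\beta_m)\big].$$
Let $\eta\ge0$, and let $Q$ be a law on $\Gamma$ such that $h(Q*[\beta_j],Q*[\xi'])\le\eta$ for all $j$. Then
\begin{equation}\label{star1}
h\big(P*Q*[\xi],\,P*Q*[\xi']\big)\le\eta+\sqrt{2/(m+1)}.
\end{equation}
In particular,
\begin{equation}\label{star2}
h^2\big([\tfrac12(\xi+\xi')]^{*m}*[\xi],\ [\tfrac12(\xi+\xi')]^{*m}*[\xi']\big)\le\frac2{m+1}.
\end{equation}
\end{lem}

\pf For $A\subset\Omega:=\{1,\dots,m\}$, let $B_A$ be the $*$-product of the $[\beta_j]$, $j\in A$, and set
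$$M_A:=Q*B_A*[\xi]^{*(m+1-|A|)},\qquad M'_A:=Q*B_A*[\xi]^{*(m-|A|)}*[\xi'].$$
Then $P*Q*[\xi]=2^{-m}\sum_AM_A$ and $P*Q*[\xi']=2^{-m}\sum_AM_A'$. By assumption, $h(M'_A,M_{A\cup\{j\}})\le\eta$ for $j\notin A$. By convexity, $P*Q*[\xi']$ is therefore within distance $\eta$ of
$$\widetilde P:=2^{-m}\Big(M'_\Omega+\sum_{A\ne\Omega}\frac1{m-|A|}\sum_{j\notin A}M_{A\cup\{j\}}\Big).$$

Consider the Markov kernel which sends $k\le m$ to the average of the $M_A$ with $|A|=k$, and sends $m+1$ to $M'_\Omega$. Let $K$ be binomial with parameters $(m,\frac12)$. The kernel maps the law of $K$ to $P*Q*[\xi]$, and the law of $K+1$ to $\widetilde P$. Write $p_k:=\PP(K=k)$, and let $K'$ be binomial with parameters $(m+1,\frac12)$. Since
$$p_k+p_{k-1}=2\,\PP(K'=k),\qquad p_k-p_{k-1}=2\,\PP(K'=k)\,\frac{m+1-2k}{m+1},$$
we obtain
$$h^2(P*Q*[\xi],\widetilde P)\le\sum_{k=0}^{m+1}\frac{(p_k-p_{k-1})^2}{p_k+p_{k-1}}=\frac{2\,\E(m+1-2K')^2}{(m+1)^2}=\frac2{m+1}.$$
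This proves \eqref{star1}. For \eqref{star2}, take $\beta_j=\xi'$ and $\eta=0$, and let $Q$ be concentrated on the empty configuration.\epf

We also note that, if $N$ is a sum of independent Bernoulli variables and $0<\lambda:=\E N<\infty$, then
\begin{equation}\label{bern}
\PP(N=0)\le\E\frac1{N+1}=\int_0^1\E s^N\,ds\le\int_0^1e^{-\lambda(1-s)}\,ds\le\frac1\lambda.
\end{equation}

\section{Ordered families and the resistances $R_\pm$}

In this section, we define the two series which decide between rigidity and tolerance. From now on, we assume:

\begin{description}
\item[\rm(C1)] The laws $\mu_i$ belong to a family $\F$ of probability measures on $\R$ with strictly positive continuous densities, and the ratio of any two of these densities is a monotone function.
\end{description}

For $\mu\in\F$, we write $F_\mu(x):=\mu((-\infty,x])$ and $G_\mu:=1-F_\mu$. For $\mu=\mu_i$, we write $F_i$ and $G_i$, and denote the density by $f_i$.

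\begin{lem}\label{dom}
Let $\mu,\nu\in\F$ and $I=[a,b]$. Then
\begin{gather}
\mu\ge\min\{F_\mu(a),G_\mu(b)\}\,\nu\quad\text{as measures on }I,\label{dom1}\\
\mu(I)\ge\min\{F_\mu(b),G_\mu(a)\}\,\nu(I).\label{dom2}
\end{gather}
\end{lem}

\pf By symmetry, we may suppose that $r:=d\mu/d\nu$ is nonincreasing. For $x\le b$, $r(x)$ is at least the $\nu$-average of $r$ over $[b,\infty)$, which equals $G_\mu(b)/G_\nu(b)\ge G_\mu(b)$. Likewise, the $\nu$-average of $r$ over $I$ is at least its average over $[a,\infty)$, which is at least $G_\mu(a)$.\epf

We now set
$$v(x):=\sum_{i=1}^\infty F_i(x)G_i(x),\qquad x\in\R.$$
By \eqref{dom2}, $F_iG_i\le\mu_i(I)/\mu_1(I)$ on every nondegenerate compact interval $I$. Hence, by \eqref{locfin}, the series converges locally uniformly, and $v$ is finite, positive, and continuous.

Let $T\subset\R$ be a locally finite set containing $0$. The closures of the connected components of $\R\setminus T$ will be called cells. We require:

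\begin{description}
\item[\rm(C2)] We have $\mu(I)\le\frac18$ for all $\mu\in\F$ and all cells $I$. Furthermore, there is $\kappa>0$ such that, for each bounded cell $I$, some $\nu\in\F$ satisfies $\nu(I)\ge\kappa$.
\end{description}

This is not a restriction on the process, as the next proposition shows.

\begin{prop}\label{grid}
{\rm(a)} If {\rm(C1)} holds and $\F=\{\mu_i:i\in\N\}$, then there is a set $T$ satisfying {\rm(C2)}.

{\rm(b)} Let $\F$ consist of all translates of a law with a strictly positive log-concave density $f$. Then {\rm(C1)} holds, and $T=\delta\Z$ satisfies {\rm(C2)} for $\delta=(8\sup f)^{-1}$.
\end{prop}

\pf (a) Put $t_0:=0$. Given $t_n$, the function $t\mapsto\sup_i\mu_i([t_n,t])$ is continuous by \eqref{locfin}, and the supremum is attained. Let $t_{n+1}$ be the first point where it equals $\frac18$, and stop if there is no such point. The points $t_n$ do not accumulate, since each $[t_n,t_{n+1}]$ has mass at least $\frac18$ for the Radon measure $\sum_i\mu_i$. We proceed in the same way to the left of $0$, and take $\kappa=\frac18$.

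(b) By concavity, $\log f(x-s)-\log f(x-t)$ is monotone in $x$. The rest is clear, with $\kappa=\int_0^\delta f$.\epf

With the convention $1/0=\infty$, we define the resistances of the two ends by
\begin{equation}\label{res}
R_+:=\sum_{\text{cells }I\subset[0,\infty)}\frac1{\inf_Iv},\qquad R_-:=\sum_{\text{cells }I\subset(-\infty,0]}\frac1{\inf_Iv}.
\end{equation}

\begin{rem}\label{unb}{\rm
Suppose that $[t,\infty)$ is a cell. Then $F_i(t)\ge\frac78$ for all $i$, so that $\sum_iG_i(t)\le\frac87v(t)<\infty$. By dominated convergence, $v(x)\to0$ as $x\to\infty$, and hence $R_+=\infty$. The same applies to the left end.}
\end{rem}

\section{Number rigidity in the recurrent case}

\begin{thm}\label{rigid}
Let {\rm(C1)} and {\rm(C2)} hold, and let $R_+=R_-=\infty$. Then $\Pi$ satisfies the variance criterion.
\end{thm}

\pf We first show that cuts in distant cells are almost uncorrelated.

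\begin{lem}\label{decor}
Let $y_1,\dots,y_N$ be points of $N$ consecutive bounded cells, listed from left to right, and let $w_1,\dots,w_N\ge0$. If $X$ has a law $\mu\in\F$, then
$$\Var\sum_nw_n{\bf1}_{\{X\le y_n\}}\le C_\kappa\sum_nw_n^2F_\mu(y_n)G_\mu(y_n),$$
where $C_\kappa$ depends only on $\kappa$.
\end{lem}

\pf Put $\omega:=F_\mu/G_\mu$. For a bounded cell $[a,b]$, \eqref{dom2} and (C2) give $F_\mu(a)\le(1-\kappa)F_\mu(b)$ or $G_\mu(b)\le(1-\kappa)G_\mu(a)$. In both cases, $\omega(a)\le(1-\kappa)\omega(b)$. For $m<n$, the covariance of the $m$-th and $n$-th indicators is $F_\mu(y_m)G_\mu(y_n)$. Hence their correlation coefficient equals
$$\big(\omega(y_m)/\omega(y_n)\big)^{1/2}\le(1-\kappa)^{(n-m-1)/2}.$$
Thus the row sums of the correlation matrix, and so its norm, are bounded in terms of $\kappa$.\epf

Fix $L>0$ and $\eps>0$. We claim that there is a finite convex combination $\varphi_+$ of functions ${\bf1}_{(-\infty,y]}$ with $y>L$ such that $\sum_i\Var\varphi_+(X_i)<\eps$. If there is a cell unbounded to the right, a single indicator suffices by Remark~\ref{unb}. Otherwise, let $y_1,\dots,y_N$ be minimum points of $v$ in consecutive cells to the right of $L$. Put $R:=\sum_n1/v(y_n)$ and $w_n:=1/(Rv(y_n))$. By Lemma~\ref{decor}, the function $\varphi_+:=\sum_nw_n{\bf1}_{(-\infty,y_n]}$ satisfies
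$$\sum_i\Var\varphi_+(X_i)\le C_\kappa\sum_nw_n^2v(y_n)=C_\kappa/R,$$
and $R\to\infty$ as $N\to\infty$. This proves the claim.

In the same way, we find $\varphi_-$ using points $y<-L$. Then $\varphi:=\varphi_+-\varphi_-$ is bounded, has compact support, equals one on $[-L,L]$, and $\Var\la\varphi,\Pi\ra<4\eps$.\epf

\section{Deletion tolerance in the transient case}

In this section, we prove the converse of Theorem~\ref{rigid}.

\begin{thm}\label{tol}
Let {\rm(C1)} and {\rm(C2)} hold, and let $R_+<\infty$ or $R_-<\infty$. Then $\Pi$ is deletion tolerant.
\end{thm}

\pf By symmetry, we suppose that $R_+<\infty$. By Remark~\ref{unb}, the cells in $[0,\infty)$ are bounded. We denote them by $I_n=[t_n,t_{n+1}]$, $n\ge0$, and put
$$u_n:=\min_{I_n}v,\qquad W_n:=I_{n-1}\cup I_n\cup I_{n+1}\quad(n\ge1).$$
Choose $\nu_n\in\F$ with $\nu_n(I_n)\ge\kappa$, and let $\rho_n:=\nu_n(\,\cdot\mid I_n)$.

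For $x\in\R$, we sort the laws according to the side of $x$ on which their median lies:
\begin{align*}
A^-(x)&:=\{i:F_i(x)\ge\tfrac12\},& m^-(x)&:=\sum_{i\in A^-(x)}G_i(x),\\
A^+(x)&:=\{i:F_i(x)\le\tfrac12\},& m^+(x)&:=\sum_{i\in A^+(x)}F_i(x).
\end{align*}
Clearly, $m^-+m^+\ge v$. The functions $m^\pm$ are upper semicontinuous, because their summands are upper semicontinuous and bounded by $2F_iG_i$.

Let $n\ge1$ and $x\in I_n$. Then
\begin{alignat}{2}
\mu_i&\ge\tfrac\kappa2\,G_i(x)\,\rho_k&\qquad&\text{if }i\in A^-(x),\ k\in\{n-1,n\},\ t_{k+1}\le x,\label{left}\\
\mu_i&\ge\tfrac\kappa2\,F_i(x)\,\rho_k&&\text{if }i\in A^+(x),\ k\in\{n,n+1\},\ t_k\ge x.\label{right}
\end{alignat}
Indeed, in the first case $G_i(t_{k+1})\ge G_i(x)$, and (C2) gives $F_i(t_k)\ge\frac12-\frac28\ge\frac12G_i(x)$. So \eqref{dom1} applies with $\nu=\nu_k$ and $I=I_k$. The second case is symmetric.

The missing point will be passed along the laws
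$$\tau_n:=\begin{cases}\rho_{n-1},&\text{if }m^-(t_n)\ge m^+(t_n),\\ \rho_n,&\text{otherwise,}\end{cases}\qquad n\ge1.$$
The main step of the proof is to link $\tau_n$ with $\tau_{n+1}$.

\begin{lem}\label{link}
For each $n\ge1$, one can write $(\xi,\xi')$ for $(\tau_n,\tau_{n+1})$ or for $(\tau_{n+1},\tau_n)$, and find probability measures $\beta_i$ on $W_n$ and numbers $a_i,a_i'\ge0$, $i\in\N$, such that
\begin{gather}
\sum_ia_i\ge\frac{\kappa u_n}{16},\qquad\sum_ia'_i\ge\frac{\kappa u_n}{16},\label{l1}\\
\mu_i\ge a_i(\xi+\beta_i)\qquad\text{for all }i,\label{l2}\\
\mu_i\ge a'_i(\xi'+\beta_j)\qquad\text{for all $i$ and all $j$ with }a_j>0.\label{l3}
\end{gather}
\end{lem}

\pf All numbers $a_i,a_i'$ not specified below are zero, and $\beta_i$ is arbitrary when $a_i=0$. We distinguish three cases.

{\it Case}~1: $m^-(t_{n+1})\ge m^+(t_{n+1})$. Put $x:=t_{n+1}$, so that $m^-(x)\ge u_n/2$. Both $\tau_n$ and $\tau_{n+1}$ belong to $\{\rho_{n-1},\rho_n\}$. By \eqref{left}, we may take $\xi=\tau_n$, $\xi'=\beta_i=\tau_{n+1}$, and $a_i=a_i'=\frac\kappa4G_i(x)$ for $i\in A^-(x)$.

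{\it Case}~2: $m^-(t_n)<m^+(t_n)$. Put $x:=t_n$, so that $m^+(x)\ge u_n/2$. Now both laws belong to $\{\rho_n,\rho_{n+1}\}$. By \eqref{right}, the same choice works with $a_i=a_i'=\frac\kappa4F_i(x)$ for $i\in A^+(x)$.

{\it Case}~3: neither of the above holds. Then $\tau_n=\rho_{n-1}$ and $\tau_{n+1}=\rho_{n+1}$. The closed sets $\{m^-\ge u_n/2\}$ and $\{m^+\ge u_n/2\}$ cover $I_n$, and they contain $t_n$ and $t_{n+1}$, respectively. Since $I_n$ is connected, they have a common point $x\in I_n$. Consider the hazard rates
$$q_i:=\frac{f_i(x)}{\min\{F_i(x),G_i(x)\}}.$$
Let $q^-$ be a median of the $q_i$, $i\in A^-(x)$, with respect to the weights $G_i(x)$. Thus, each of the sets $\{q_i\le q^-\}$ and $\{q_i\ge q^-\}$ carries at least half of the total weight $m^-(x)$. Similarly, let $q^+$ be a median of the $q_j$, $j\in A^+(x)$, with respect to the weights $F_j(x)$. By the left--right symmetry of this case, we may suppose that $q^+\le q^-$. We take $\xi=\rho_{n+1}$ and $\xi'=\rho_{n-1}$, and set
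\begin{alignat*}{2}
&a_j:=\tfrac\kappa4F_j(x),\quad\beta_j:=\mu_j(\,\cdot\mid[t_{n-1},x])&\qquad&\text{if }j\in A^+(x),\ q_j\le q^+,\\
&a'_i:=\tfrac\kappa4G_i(x)&&\text{if }i\in A^-(x),\ q_i\ge q^-.
\end{alignat*}
Then \eqref{l1} holds.

Fix $j$ with $a_j>0$ and $i$ with $a_i'>0$. We have $G_j(t_{n-1})\ge\frac12\ge F_j(x)$, so \eqref{dom2} with $\nu=\nu_{n-1}$ gives
\begin{equation}\label{mass}
\mu_j([t_{n-1},x])\ge\kappa F_j(x).
\end{equation}
Hence $\mu_j\ge\kappa F_j(x)\beta_j$. Together with \eqref{right}, this yields \eqref{l2}.

Next, the ratio $f_i/f_j$ is nonincreasing. Otherwise, it would be nondecreasing and nonconstant, which would give $F_i(x)<F_j(x)$, whereas $F_i(x)\ge\frac12\ge F_j(x)$. Therefore, on $[t_{n-1},x]$, we get from \eqref{mass} that
$$\mu_i\ge\frac{f_i(x)}{f_j(x)}\,\mu_j\ge\kappa\,\frac{f_i(x)F_j(x)}{f_j(x)}\,\beta_j=\kappa\,\frac{q_i}{q_j}\,G_i(x)\,\beta_j\ge\kappa\,G_i(x)\,\beta_j.$$
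Together with \eqref{left}, this yields \eqref{l3}.\epf

We now distribute the points among the steps. For each $n\ge1$, take the objects given by Lemma~\ref{link}, suppressing their dependence on $n$. Put $b_i:=a_i$ if $(\xi,\xi')=(\tau_n,\tau_{n+1})$, and $b_i:=a_i'$ otherwise. Each of the measures
$$\mu_{i}^{n,1}:=\tfrac19a_i(\xi+\beta_i),\qquad\mu_i^{n,2}:=\tfrac19\,{\bf1}_{W_n}\mu_i,\qquad\mu_i^{n,3}:=\tfrac19b_i\tau_n$$
is at most $\frac19{\bf1}_{W_n}\mu_i$. A point outside $T$ lies in at most three of the sets $W_n$. Hence
$$\mu_i=\mu_i^0+\sum_{n=1}^\infty\big(\mu_i^{n,1}+\mu_i^{n,2}+\mu_i^{n,3}\big)$$
with a nonnegative remainder $\mu_i^0$.

Thus, independently for each $i$, we may generate $X_i$ as follows. We first choose one of these summands, with probability equal to its mass, and call it the mark of $i$. We then sample $X_i$ from the normalized summand. Let $J_{n,k}$ be the set of indices with mark $(n,k)$. By \eqref{locfin}, all these sets are a.s.\ finite. Given the marks, the $X_i$ are independent. Let $P_n$ be the conditional law of $\sum_{i\in J_{n,1}\cup J_{n,2}}\delta_{X_i}$, and put
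$$\eps_n:=h\big(P_n*[\tau_n],\,P_n*[\tau_{n+1}]\big).$$

\begin{lem}\label{cost}
We have $\E\eps_n^2\le576/(\kappa u_n)$ and $\PP(J_{n,3}=\varnothing)\le144/(\kappa u_n)$.
\end{lem}

\pf The second bound follows from \eqref{bern} and \eqref{l1}. For the first, write $P_n=P*Q$, where $P$ and $Q$ correspond to $J_{n,1}$ and $J_{n,2}$. The points in $J_{n,1}$ have the laws $\frac12(\xi+\beta_j)$, and those in $J_{n,2}$ have the laws $\mu_i(\,\cdot\mid W_n)$.

Fix $j$ with $a_j>0$. By \eqref{l3}, $\mu_i(\,\cdot\mid W_n)$ is a mixture in which $\frac12(\xi'+\beta_j)$ has weight $p_i:=2a_i'/\mu_i(W_n)$. Select each $i\in J_{n,2}$ independently with probability $p_i$, and let $N$ be the number of selected indices. By convexity and \eqref{star2},
$$h^2\big(Q*[\beta_j],Q*[\xi']\big)\le\E\Big[\frac2{N+1}\,\Big|\,J_{n,2}\Big]=:\eta^2.$$
The weights $p_i$, and hence $\eta$, do not depend on $j$. So Lemma~\ref{star} gives
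$$\eps_n^2\le2\eta^2+\frac4{|J_{n,1}|+1}.$$
Unconditionally, $N$ and $|J_{n,1}|$ are sums of independent Bernoulli variables with parameters $2a'_i/9$ and $2a_i/9$, respectively. By \eqref{l1}, both have mean at least $\kappa u_n/72$. It remains to apply \eqref{bern}.\epf

We can now complete the proof of the theorem. Since $\sum_n1/u_n<\infty$, Lemma~\ref{cost} shows that, for almost every choice of the marks, there is $n_0$ such that
$$\sum_{n\ge n_0}\eps_n^2\le1\qquad\text{and}\qquad J_{n,3}\ne\varnothing\quad\text{for all }n\ge n_0.$$
Fix such marks, and let $i_n:=\min J_{n,3}$ for $n\ge n_0$. The point $X_{i_n}$ has conditional law $\tau_n$. Define
$$\Xi_n:=\delta_{X_{i_n}}+\sum_{i\in J_{n,1}\cup J_{n,2}}\delta_{X_i},\qquad\Xi'_n:=\delta_{X_{i_{n+1}}}+\sum_{i\in J_{n,1}\cup J_{n,2}}\delta_{X_i},$$
and let $\Theta$ consist of all the points which appear in no $\Xi_n$, $n\ge n_0$. Then
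$$\Pi=\Theta+\sum_{n\ge n_0}\Xi_n,\qquad\Pi_{\{i_{n_0}\}}=\Theta+\sum_{n\ge n_0}\Xi_n'.$$
In each of these two representations, the summands are conditionally independent. The conditional laws of $\Xi_n$ and $\Xi'_n$ are $P_n*[\tau_n]$ and $P_n*[\tau_{n+1}]$. By \eqref{prod}, the conditional laws of $\Pi$ and $\Pi_{\{i_{n_0}\}}$ are at squared distance at most one, so they are not mutually singular.

Suppose that the law of $\Pi$ were singular to the law of every $\Pi_{\{i\}}$. Then there would be a measurable set $A\subset\Gamma$ such that a.s.\ $\Pi\in A$ and $\Pi_{\{i\}}\notin A$ for all $i$. This would remain true conditionally on almost every choice of the marks, which contradicts the above. So, by Lemma~\ref{dich}, the laws of $\Pi$ and $\Pi_{\{i\}}$ are equivalent for some $i$. They are then equivalent for all $i$, because both $\Pi_{\{i\}}$ and $\Pi_{\{j\}}$ arise from $\Pi_{\{i,j\}}$ by adding an independent point with a positive density.

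Finally, deleting the points of a finite set $S$ leaves $v$ positive and decreases it by at most $|S|/4$. Since $u_n\to\infty$, the resistance $R_+$ stays finite. So the result applies to $\Pi_S$, and the theorem follows by induction on $|S|$.\epf

Combining Theorems~\ref{rigid} and~\ref{tol} with Propositions~\ref{basic} and~\ref{grid}, we arrive at the announced characterization.

\begin{cor}\label{main}
Let {\rm(C1)} and {\rm(C2)} hold. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Pi$ is number rigid;
\item[\rm(ii)] $\Pi$ satisfies the variance criterion;
\item[\rm(iii)] $\Pi$ is not deletion tolerant;
\item[\rm(iv)] $R_+=R_-=\infty$.
\end{itemize}
In particular, {\rm(i)--(iii)} are equivalent under {\rm(C1)} alone.
\end{cor}

\begin{cor}\label{transl}
Let $X_i=x_i+g_i$, where the $g_i$ are i.i.d.\ with a strictly positive log-concave density, and let \eqref{locfin} hold. Then $\Pi$ is number rigid if \eqref{crit} holds, and deletion tolerant otherwise. The unit intervals in the definition of $u_n$ may be replaced by intervals of any fixed length.
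\end{cor}

\pf We use Proposition~\ref{grid}(b). A cell of $\delta\Z$ meets a bounded number of cells of $\delta'\Z$, and conversely. Hence the finiteness of the sums \eqref{res} does not depend on the mesh.\epf

\begin{rem}{\rm
The conclusions persist, with the same $R_\pm$, if each $\mu_i$ is replaced by a law $\mu_i'$ satisfying $C^{-1}\mu_i\le\mu_i'\le C\mu_i$ for a fixed $C$. Indeed, the variances in Theorem~\ref{rigid} grow by a factor of at most $C$, and in Theorem~\ref{tol} one divides the measures $\mu_i^{n,k}$ by $C$.}
\end{rem}

\section{Projected perturbed lattices}

In this section, the noise is i.i.d.\ with a strictly positive log-concave density, for example Gaussian. Let $g$ have this density, and put $\psi(y):=\PP(g\le y)\PP(g>y)$. Then
\begin{equation}\label{psi}
v(x)=\sum_i\psi(x-x_i),\qquad0<\psi(y)\le Ce^{-c|y|}.
\end{equation}
Here and below, $c$ and $C$ denote positive constants.

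\begin{lem}\label{count}
Let $x_i\ge0$, and let $\#\{i:x_i\le L\}$ grow at most polynomially in $L$.

{\rm(a)} Let $w>0$ and $N_n:=\#\{i:nw\le x_i<(n+1)w\}$. If $\sum_{n\ge n_0}1/N_n<\infty$ for some $n_0$, then $\Pi$ is deletion tolerant.

{\rm(b)} If $\#\{i:x_i\le L\}=O(L^2)$, then $\Pi$ is number rigid.

{\rm(c)} If all $x_i$ belong to $\{k^a:k\in\Z_+\}$ for some $a>1$, then $\Pi$ is number rigid.
\end{lem}

\pf The noise has exponential tails, so \eqref{locfin} holds. By \eqref{psi}, $v(x)\to0$ as $x\to-\infty$. Thus only the first series in \eqref{crit} has to be examined.

(a) On $[nw,(n+1)w]$, we have $v\ge N_n\min_{|y|\le w}\psi(y)$.

(b) Each $x_i\le4L$ contributes at most $\int\psi$ to $\int_L^{2L}v$, and the total contribution of the remaining points is bounded. Hence $\sum_{L\le n<2L}u_n\le CL^2$ for $L\in\N$. By the Cauchy--Schwarz inequality, $\sum_{L\le n<2L}1/u_n\ge1/C$, so the series diverges.

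(c) Let $y_k$ be the midpoint of $[k^a,(k+1)^a]$. Every $x_i$ is at distance at least $k^{a-1}/2$ from $y_k$, so
$$v(y_k)\le Ce^{-ck^{a-1}/4}\sum_ie^{-c|y_k-x_i|/2}.$$
The last sum grows at most polynomially in $k$. Hence $v(y_k)\to0$, and the series diverges.\epf

\begin{thm}\label{lattice}
Let $\Lambda\subset\R^d$ be a lattice, let $\|\cdot\|$ be a norm, let $\alpha>0$, and let $\Pi=\sum_{z\in\Lambda}\delta_{\|z\|^\alpha+g_z}$. In each of the following cases, $\Pi$ is number rigid under the stated condition, and deletion tolerant otherwise.
\begin{itemize}
\item[\rm(i)] $\Lambda=\Z^d$, with the $\ell^1$ or $\ell^\infty$ norm: $\alpha\ge d/2$ or $\alpha>1$.
\item[\rm(ii)] $\Lambda=\Z^d$, with the Euclidean norm: $\alpha\ge d/2$ or $\alpha>2$.
\item[\rm(iii)] $\Lambda=\Z^d$, with the $\ell^p$ norm, where $p\ge2$ is an integer and $d>2^p$: $\alpha>p$.
\item[\rm(iv)] $d\ge3$, any fixed norm and $\alpha$, and almost every unimodular lattice $\Lambda$: $\alpha\ge d/2$.
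\end{itemize}
\end{thm}

\pf The number of $z\in\Lambda$ with $\|z\|^\alpha\le L$ is $O(L^{d/\alpha})$. So Lemma~\ref{count}(b) gives rigidity whenever $\alpha\ge d/2$. Put $p:=1$ in case (i) and $p:=2$ in case (ii). In cases (i)--(iii), $\|z\|^p$ is an integer, and Lemma~\ref{count}(c) gives rigidity for $\alpha>p$.

It remains to prove tolerance for $\alpha<d/2$, assuming in cases (i)--(iii) that also $\alpha\le p$. (In case (iii), the latter condition implies the former.) By Lemma~\ref{count}(a), it suffices to show that
\begin{equation}\label{shell}
N_n:=\#\{z\in\Lambda:2n\le\|z\|^\alpha<2n+2\}\ge c\,n^{d/\alpha-1}\qquad\text{for large }n.
\end{equation}
The volume $V_n$ of the shell in \eqref{shell} is of exact order $n^{d/\alpha-1}$.

Let $r(k):=\#\{z\in\Z^d:\|z\|^p=k\}$. In cases (i) and (iii), and in case (ii) with $d\ge4$, we have
\begin{equation}\label{rep}
r(k)\ge c\,k^{d/p-1}\qquad\text{for all large odd }k.
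\end{equation}
In case (i), this is elementary. In case (iii), it follows from Hua's asymptotic formula in Waring's problem, whose singular series is bounded below for $d>2^p$, see \cite[Chapter~2]{Va}. In case (ii), Jacobi's formula shows that an odd number $k$ has at least $8k$ representations as a sum of four squares. We apply this to $k-|y|^2$ and sum over all $y\in(2\Z)^{d-4}$ with $|y|^2\le k/2$.

Now, the shell corresponds to the integers $k$ in $[(2n)^{p/\alpha},(2n+2)^{p/\alpha})$. This interval has length at least $2(2n)^{p/\alpha-1}\ge2$, so it contains at least $cn^{p/\alpha-1}$ odd integers. Thus \eqref{rep} implies \eqref{shell}.

Case (ii) with $d=1$ is contained in (i). For $d=2,3$, we use Landau's theorem: the number of points of $\Z^d$ in a centered ball of radius $s$ differs from its volume by $O(s^{d-2d/(d+1)})$, see \cite{Kr}. For $s=(2n)^{1/\alpha}$, the volume $V_n$ has order $s^{d-\alpha}$. Since $\alpha<d/2\le2d/(d+1)$, we get $N_n/V_n\to1$.

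In case (iv), the formulas of Siegel and Rogers give $\E N_n=V_n$ and $\Var N_n\le CV_n$ with respect to the invariant probability measure on unimodular lattices, see \cite{Ro,Sc}. By Chebyshev's inequality, the event $N_n<V_n/2$ has probability at most $4C/V_n$. This is summable for $\alpha<d/2$, and the Borel--Cantelli lemma yields \eqref{shell}.\epf

In Theorem~\ref{lattice}, the answer does not depend on the size of the noise. We finish with an example where it does.

\begin{prop}
Let $b>1$ and $q\in\R$. For each $k\ge2$, place $M_k:=\lceil k^b(\log k)^q\rceil$ points at $s_k:=k\sqrt{\log k}$, and perturb all points by independent $N(0,\sigma^2)$ variables. Put $\sigma_c^2:=1/(8(b-1))$. Then $\Pi$ is number rigid for $\sigma<\sigma_c$ and deletion tolerant for $\sigma>\sigma_c$. For $\sigma=\sigma_c$, it is number rigid if $q\le3/2$ and deletion tolerant if $q>3/2$.
\end{prop}

\pf Let $G(y):=\PP(g>y)$, let $y_k$ be the midpoint of $[s_k,s_{k+1}]$, and let $D_k:=s_{k+1}-s_k$. Then $D_k^2=\log k+O(1)$. The Gaussian hazard rate is bounded below on $[0,\infty)$, so $G(y+t)\le e^{-ct}G(y)$ for $y,t\ge0$. Keeping only the points at the nearer endpoint, we get
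$$v(x)\ge c\,M_kG(D_k/2)\,e^{c|x-y_k|},\qquad s_k\le x\le s_{k+1}.$$
On the other hand, $|s_j-y_k|\ge D_k/2+c(|j-k|-1)^+$, and $M_j/M_k$ is bounded by a polynomial in $|j-k|$. Hence
$$v(y_k)\le\sum_jM_jG(|s_j-y_k|)\le C\,M_kG(D_k/2).$$
By these two bounds, the first series in \eqref{crit} converges if and only if $\sum_k(M_kG(D_k/2))^{-1}$ does. The $k$-th term of the latter series is of exact order $k^{1/(8\sigma^2)-b}(\log k)^{1/2-q}$. The second series in \eqref{crit} always diverges, and the claim follows from Corollary~\ref{transl}.\epf

\section{Appendix: Proof of Lemma~\ref{dich}}

By symmetry, it suffices to show that the two laws are mutually singular if there is a measurable set $A\subset\Gamma$ with $\PP(\Pi\in A)=0$ and $\PP(\Pi'\in A)>0$.

For $m\ge1$, let $A_m$ be the set of all $\gamma\in\Gamma$ such that $\gamma+\delta_{y_1}+\dots+\delta_{y_m}\in A$ for a set of $y\in\R^m$ of positive Lebesgue measure. Let $A^*$ be the set of all configurations which can be brought into $A_m$ by removing $m$ points, for some $m\ge1$. These sets are measurable, by Fubini's theorem and because the points of a configuration can be enumerated measurably.

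Let $S$ be finite and nonempty. Since the densities are strictly positive, $\PP(\Pi\in A\mid X_i,\,i\notin S)$ is positive exactly when $\Pi_S\in A_{|S|}$. Hence $\Pi_S\notin A_{|S|}$ a.s. As there are countably many sets $S$, we get $\PP(\Pi\in A^*)=0$.

Now let $X_i'$ be the points of $\Pi'$, and let $\mathcal G_m:=\sigma(X_i':i>m)$. For the same reason, up to null sets,
$$E_m:=\{\Pi'_{\{1,\dots,m\}}\in A_m\}=\{\PP(\Pi'\in A\mid\mathcal G_m)>0\}.$$
In particular, $\PP(E_m)\ge\PP(\Pi'\in A)>0$ for all $m$. Since $E_m\in\mathcal G_m$, the event $\limsup_mE_m$ is a tail event, and it has positive probability. By Kolmogorov's zero--one law, it has probability one. Therefore, $\PP(\Pi'\in A^*)=1$.\epf

\end{document}
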